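\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof}. }{\qquad$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ptl}{\partial}
\newcommand{\lmd}{\lambda}
\newcommand{\End}{\mathrm{End}\,}
\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Xu's Theorems on Simple}\\[2mm]
{\LARGE\bf Conformal Superalgebras of Finite Growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\Large\bf Abstract}\end{center}

{\small In this paper, we give a short proof that Xu's six families of conformal superalgebras of finite growth are simple and have the generators that he found. One argument proves simplicity for all the families: in a polynomial model, suitable high products act on a single tensor factor, where they realize every linear map. For matrices of size at least two, simplicity then reduces the generator problem to the off-diagonal entries.}

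\section{Introduction}

Conformal superalgebras, introduced by Kac [K], describe the singular part of the operator product expansion. The finite simple conformal algebras were classified in [DK]. Xu [X2] built six families of infinite conformal superalgebras of finite growth from matrix algebras, among them the centerless $W_\infty$ and $W_{1+\infty}$ algebras. His main results, Theorems 3.1--3.3 and 4.1--4.3 of [X2], say that these algebras are simple and give generators for each of them. The proof goes family by family. It separates monomials by eigenvalues and then passes from one monomial to the others by explicit products, in more than two hundred numbered formulas. Here we prove all six theorems by a shorter route, using none of the lemmas of [X2].

The closest later work is that of Boyallian, Kac and Liberati [BKL]. Our polynomial model is their symbol calculus for $\mathrm{Cend}_{N,P}$, with a change of variables and with parities. They also study ideals through the top coefficients of $\lmd$-products, and their Proposition 6.5 gives the simplicity of $oc_N$ and $spc_N$, which are the algebras $R^*_{N\times N,1}$ and $R^\dagger_{N\times N,1}$ below. The density of differential operators among all linear maps is classical; see [KR] and [Ko] for its use in this subject. From [X2] we keep the idea of raising the degree by diagonal elements, and a few individual products that are credited where they occur. The simplification comes from Lemma 2.1, from the identity (2.10), and from deducing generation from simplicity.

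All spaces are over a field $\F$ of characteristic zero, $\N=\{0,1,2,\dots\}$, and $|a|$ is the parity of $a$. A {\it conformal superalgebra} is a $\Z_2$-graded $\F[\ptl]$-module $R$ with even bilinear products $a_{(r)}b$, $r\in\N$, such that $[a_\lmd b]=\sum_r\lmd^r a_{(r)}b/r!$ is a polynomial and
\begin{equation}
[\ptl a_\lmd b]=-\lmd[a_\lmd b],\qquad [a_\lmd b]=-(-1)^{|a||b|}[b_{-\lmd-\ptl}a],
\end{equation}
\begin{equation}\label{comm}
a_{(m)}b_{(n)}-(-1)^{|a||b|}b_{(n)}a_{(m)}=\sum_{j=0}^m\binom mj(a_{(j)}b)_{(m+n-j)}.
\end{equation}
In the notation of [X2], $Y^+(a,z)=\sum_r a_{(r)}z^{-r-1}$. We call a subspace of $R$ {\it stable} if all the operators $a_{(r)}$, $a\in R$, preserve it. An {\it ideal} is a $\ptl$-invariant stable subspace, and $R$ is {\it simple} if it has no ideal other than $0$ and $R$. If $R=\bigoplus_nR^{(n)}$ is graded by weights, it has {\it finite growth} when it is generated over $\F[\ptl]$ by a graded subspace whose components have bounded dimension.

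For a $\Z_2$-graded subspace $X$ of $R$, put
\begin{equation}
\langle X\rangle=\mathrm{span}\,\{a^1_{(r_1)}\cdots a^s_{(r_s)}b\mid a^i,b\in X,\ s,r_i\in\N\}.
\end{equation}
We say that $X$, or a set spanning $X$, {\it generates} $R$ if $\langle X\rangle=R$. As in [X2], the use of $\ptl$ is not allowed here. By (\ref{comm}) and induction on $j$, each $(a_{(j)}b)_{(n)}$ is a linear combination of supercommutators of the operators of $a$ and $b$. Hence $\langle X\rangle$ is closed under all the products.

Section 2 sets up the model and proves simplicity. Section 3 gives the generators of the three families without odd part, and Section 4 those of the other three. Formula numbers quoted from [X2] refer to its arXiv version.

\section{Motivation and Polynomial Construction}

We first explain the idea in the smallest example. We then construct all the algebras together and prove that they are simple.

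\subsection{Motivation}

Xu's algebras come from quadratic expressions in free fields, and a product contracts one of the two factors of such an expression. If $x$ and $y$ record the derivatives on the two factors, the centerless $W_{1+\infty}$ algebra becomes $\F[x,y]$, and
$$((-y)^j)_{(r)}B=\ptl_x^r(x^jB)-(-y)^j\ptl_y^rB .$$
The second term vanishes once $r>\deg_yB$, however large $j$ is. The first term does not, and the operators $\ptl_x^rx^j$ with large $r$ still imitate any linear map on a finite-dimensional space of polynomials. So an ideal of $\F[x]\otimes\F[y]$ is invariant under every linear map of the first factor. By symmetry the same holds for the second factor, and simplicity follows.

\subsection{Polynomial Construction}

Fix $k_1,k_2,\ell\in\N$ with $k=k_1+k_2>0$. For $1\le p\le k$, let $|p|=0$ if $p\le k_1$ and $|p|=1$ otherwise. Set
\begin{equation}
d_p=\ell+1-|p|,\qquad P(x)=\mathrm{diag}(x^{d_1},\dots,x^{d_k}),\qquad \cR=M_{k\times k}(\F[x,y]).
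\end{equation}
Let $E_{pq}$ be the matrix units. We give $E_{pq}x^my^n$ the parity $|p|+|q|$ and the weight $m+n+1+(d_p+d_q)/2$, and let $\ptl$ be multiplication by $x+y$. Define
\begin{equation}\label{br}
\begin{split}
[A_\lmd B]={}&A(x,-x-\lmd)P(x+\lmd)B(x+\lmd,y)\\
&-(-1)^{|A||B|}B(x,y+\lmd)P(-y-\lmd)A(-y-\lmd,y).
\end{split}
\end{equation}
Write $A_\lmd B$ for the first term. Substitution gives $(\ptl A)_\lmd B=-\lmd A_\lmd B$, $A_\lmd\ptl B=(\lmd+\ptl)A_\lmd B$ and $(A_\lmd B)_{\lmd+\mu}C=A_\lmd(B_\mu C)$. For any even product with these three properties, $A_\lmd B-(-1)^{|A||B|}B_{-\lmd-\ptl}A$ defines a conformal superalgebra [K, Section 2.10], and this bracket is (\ref{br}). By Taylor's formula, for $A=ux^iy^j$ with a constant matrix $u$,
\begin{equation}\label{main}
A_{(r)}B=x^i\ptl_x^r\big((-x)^juP(x)B\big)-(-1)^{|A||B|}y^j\ptl_y^r\big((-y)^iBP(-y)u\big).
\end{equation}
In particular, $A_{(r)}B$ has weight $\mathrm{wt}\,A+\mathrm{wt}\,B-r-1$.

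Let $\sigma$ be one of two anti-involutions of the constant matrices. In type $*$, $\sigma(u)=u^t$. In type $\dagger$, the numbers $k_1,k_2$ are even and $\sigma(u)=Ju^tJ^{-1}$, where $J$ has two diagonal blocks of the form $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, of sizes $k_1$ and $k_2$. In both types $\sigma(E_{pq})=\pm E_{q'p'}$ for a parity-preserving involution $p\mapsto p'$ of the indices. Define an involution of $\cR$ by
\begin{equation}
\tau(E_{pq}f(x,y))=(-1)^{\ell+|p||q|}\sigma(E_{pq})f(y,x).
\end{equation}
It commutes with $\ptl$ and preserves parity and weight. It is an automorphism, because it carries the first term of $[A_\lmd B]$ to the second term of $[\tau A_\lmd\tau B]$, and hence the second to the first. Indeed, for $A=E_{pq}f$ and $B=E_{qs}g$ this reduces to the congruence
$$\ell+|p||s|\equiv1+(|p|+|q|)(|q|+|s|)+|p||q|+|q||s|+d_q\pmod 2,$$
and for the other pairs of matrix units both terms vanish. We denote the fixed subalgebra of $\tau$ by $\cR^*$ or $\cR^\dagger$, according to the type.

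Let us identify these algebras with Xu's. For $\ell=0$, his element $(E_{pq})_{[|p|,|q|]}(m,n)$ corresponds to $E_{pq}(m,n)=E_{pq}x^my^n/(m!n!)$. To see this, put
$$\gamma_d(m,n)=(nd+1)\binom{-n-1-d}{m}=(-1)^m\frac{(m+n+d)!}{m!n!}\qquad(d=0,1).$$
For $A=E_{pq}(m_1,m_2)$ and $B=E_{st}(n_1,n_2)$, formula (\ref{main}) reads
\begin{align*}
A_{(r)}B={}&\delta_{q,s}\gamma_{d_q}(m_2,n_1)\binom i{m_1}E_{pt}(i,n_2)\\
&-(-1)^{|A||B|+d_p}\delta_{p,t}\gamma_{d_p}(m_1,n_2)\binom j{m_2}E_{sq}(n_1,j),
\end{align*}
where $i=m_1+m_2+n_1+d_q-r$, $j=m_1+m_2+n_2+d_p-r$, and terms with a negative argument are zero. This is the coefficient of $z^{-r-1}$ in the definition [X2, (2.31)]. Our $\ptl$, weights and fixed subalgebras agree with [X2, (2.33), (2.34), (2.60)]. For general $\ell$, formula (\ref{br}) shows that $A\mapsto(-y)^\ell A$ identifies $\cR$ with the subalgebra of multiples of $y^\ell$ in the algebra with $\ell=0$. The six families are therefore as follows, with $\ell=0$ wherever $\ell$ is not displayed:
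\begin{equation}\label{six}
\begin{array}{c|ccc}
 &k_1=0&k_2=0&k_1,k_2>0\\ \hline
\cR&R_{k\times k,1}&R_{k\times k,\ell+2}&R_{[k_1,k_2],\ell+1}\\
\cR^*&R^*_{k\times k,1}&R^*_{k\times k,2}&R^*_{[k_1,k_2]}\\
\cR^\dagger&R^\dagger_{k\times k,1}&R^\dagger_{k\times k,2}&R^\dagger_{[k_1,k_2]}
\end{array}
\end{equation}
The first two entries of each row form one family, and the third forms another.

From now on $R$ is $\cR$, $\cR^*$ or $\cR^\dagger$. In the first case we put $\pi=1$ and take $\tau$ of type $*$, so that $p'=p$. In the other cases we put $\pi=1+\tau$. Then $R=\pi\cR$, and
\begin{equation}\label{pi}
a_{(r)}\pi B=\pi(a_{(r)}B),\qquad(\pi B)_{(r)}a=\pi(B_{(r)}a)\qquad\text{for }a\in R,\ B\in\cR.
\end{equation}
The {\it symbol} of $A\in\cR$ is $\bar A(x)=A(x,-x)P(x)$. An element of $R$ has zero symbol exactly when it lies in $\ptl R$. So each weight space of $R/\ptl R$ has dimension at most $k^2$, and $R$ has finite growth. It is not finitely generated over $\F[\ptl]$, since $\dim R^{(n)}$ is unbounded. An even element $A$ commutes with $P$, and so
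\begin{equation}\label{zero}
A_{(0)}B=\bar A(x)B-B\bar A(-y).
\end{equation}

\subsection{Simplicity}

Write $\cR=V\otimes W$, where $V$ is the space of columns over $\F[x]$ and $W$ is the space of rows over $\F[y]$. An arbitrary $\F$-linear map $\phi\in\End V$ acts on $\cR$ as $\phi\otimes1$.

\begin{lemma}\label{dense}
For $B\in\cR$ and $\phi\in\End V$, the element $\phi B$ is a linear combination of elements $A_{(r)}B$ with $A\in\cR$ and $r\in\N$.
\end{lemma}

\begin{proof}
Fix $N>\deg_yB+\ell+1$. By (\ref{main}), for every constant matrix $u$,
\begin{equation}\label{high}
(u(-y)^j)_{(N+s)}B=\ptl_x^N(\ptl_x^sx^ju)PB\qquad\text{for all }j,s\in\N.
\end{equation}
On $V$, multiplication by $P$ is injective and $\ptl_x^N$ is surjective. Hence $\phi=\ptl_x^N\chi P$ for some $\chi\in\End V$. On columns of degree at most $\deg_x(PB)$, the map $\chi$ agrees with a differential operator $\sum_sC_s(x)\ptl_x^s$: its polynomial matrix coefficients $C_0,C_1,\dots$ are found successively from the values of $\chi$ on columns of degree $0,1,\dots$. Such an operator is a linear combination of the operators $\ptl_x^sx^ju$. Now apply (\ref{high}).
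\end{proof}

\begin{theorem}\label{simple}
The only stable subspaces of $R$ are $0$ and $R$. In particular, all the algebras in {\rm(\ref{six})} are simple.
\end{theorem}

\begin{proof}
Let $\cI$ be a stable subspace and $0\ne B\in\cI$. We claim that
\begin{equation}\label{span}
\mathrm{span}\,\{\phi\tau\psi B\mid\phi,\psi\in\End V\}=\cR.
\end{equation}
Let $e_p$ be a standard basis column and $m\in\N$. Choose $\psi$ with image $\F x^me_p$ and $\psi B\neq0$. Then $\tau\psi B=v\otimes y^me_{p'}^t$ for some $0\ne v\in V$. Since $\phi v$ is arbitrary, the span contains $V\otimes y^me_{p'}^t$, and the claim follows.

If $R=\cR$, both $\cI$ and $\tau\cI$ are stable, so both are invariant under $\End V$ by Lemma \ref{dense}. Thus $\phi\tau\psi B\in\tau\cI$, and (\ref{span}) gives $\cI=\cR$. If $\pi=1+\tau$, Lemma \ref{dense} and (\ref{pi}) give $\pi\phi\cI\subset\cI$ for all $\phi$. Therefore
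\begin{equation}
\pi(\phi\tau\psi B)=\pi\phi(\pi\psi B)-\pi(\phi\psi)B\in\cI,
\end{equation}
and (\ref{span}) gives $\cI=\pi\cR=R$.
\end{proof}

The theorem holds for every $\ell$ in all three types. It therefore also covers the additional orthogonal and symplectic algebras of [X3, Theorem 4.1], and their super analogues.

Two lemmas will serve in both remaining sections. The first is a standard consequence of simplicity.

\begin{lemma}\label{off}
Let $R=D+O$ with $\Z_2$-graded subspaces $D$ and $O\ne0$. If $D_{(r)}O\subset O$ for all $r$, then $O$ generates $R$.
\end{lemma}

\begin{proof}
The space $\langle O\rangle$ is preserved by the operators of $O$ by definition, and by those of $D$ by (\ref{comm}) and induction on the length of a product. Apply Theorem \ref{simple}.
\end{proof}

For the rest of the paper $R$ is one of the algebras in (\ref{six}). Write $p\sim q$ if $q\in\{p,p'\}$, and let $\rho$ be the number of equivalence classes. Thus $\rho=k/2$ in type $\dagger$ and $\rho=k$ otherwise. Set
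\begin{equation}
R_{pq}=\pi(E_{pq}\F[x,y]),\qquad h_s=\pi(E_{ss}y^{|s|})\in R^{(\ell+2)},\qquad T_s=(h_s)_{(\ell)}\in\End\cR.
\end{equation}

\begin{lemma}\label{raise}
We have $T_{s'}=T_s$. If $p\not\sim q$ and $B=E_{pq}x^my^n$, then $T_pB$ is a nonzero multiple of $xB$, $T_qB$ is a nonzero multiple of $yB$, and $T_sB=0$ for $s\not\sim p,q$.
\end{lemma}

\begin{proof}
If $\pi=1$, then (\ref{main}) gives
$$T_sB=\pm\ptl_x^\ell(x^{\ell+1}E_{ss}B)\pm y^{|s|}\ptl_y^\ell(y^{d_s}BE_{ss}),$$
where $d_s=\ell+1-|s|\ge\ell$. Otherwise $\ell=0$ and $\bar h_s=(-1)^{|s|}xe$ with $e=E_{ss}+E_{s's'}$. Then $T_sB=(-1)^{|s|}(xeB+yBe)$ by (\ref{zero}).
\end{proof}

In the proofs below, $S$ denotes the span $\langle X\rangle$ obtained from the proposed generators, and $\tilde S=\{B\in\cR\mid\pi B\in S\}$. By (\ref{pi}), $\tilde S$ is preserved by $a_{(r)}$ for every $a\in S$.

\section{Simple Conformal Algebras}

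This section treats the first two columns of (\ref{six}), where $k_1k_2=0$ and the odd part vanishes.

\begin{theorem}\label{even}
Let $k_1k_2=0$. Then $R$ is simple. If $\rho\ge2$, it is generated by $R^{(\ell+2)}$. If $\rho=1$, it is generated by the following elements.
$$\begin{array}{llll}
&R&P&\text{generators}\\ \hline
{\rm(a)}&R_{1\times1,\ell+2}&x^{\ell+1}&1,\quad y\\
{\rm(b)}&R_{1\times1,1}&1&x,\quad y^2\\
{\rm(c)}&R^*_{1\times1,1}&1&x-y,\quad x^3-y^3\\
{\rm(d)}&R^*_{1\times1,2}&x&1,\quad xy\\
{\rm(e)}&R^\dagger_{2\times2,1}&I_2&yE_{11}-xE_{22},\quad(x^2+y^2)E_{12},\quad(x^2+y^2)E_{21}\\
{\rm(f)}&R^\dagger_{2\times2,2}&xI_2&I_2,\quad(x-y)E_{12},\quad(x-y)E_{21}
\end{array}$$
\end{theorem}

\begin{proof}
Simplicity is Theorem \ref{simple}. Suppose first that $\rho\ge2$. Then $S$ contains every $h_s$. Let $p\not\sim q$. If $k_2=0$, then $E_{pq}$ has weight $\ell+2$ and lies in $\tilde S$. If $k_1=0$, then $xE_{pq}$ has weight $2$ and lies in $\tilde S$, and so does $(h_p)_{(2)}(xE_{pq})=-2E_{pq}$. In both cases Lemma \ref{raise} gives $R_{pq}\subset S$. Now apply Lemma \ref{off} with $O=\sum_{p\not\sim q}R_{pq}$ and $D=\sum_{p\sim q}R_{pq}$.

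\smallskip
{\it Case} (a). We use the two operators of [X2, (3.23), (3.24)]. For a monomial $B$, formula (\ref{main}) gives
\begin{align*}
1_{(\ell)}B&=\ptl_x^\ell(x^{\ell+1}B)+(-1)^\ell\ptl_y^\ell(y^{\ell+1}B)=\alpha xB+(-1)^\ell\beta yB,\\
y_{(\ell+1)}B&=-\ptl_x^{\ell+1}(x^{\ell+2}B)+(-1)^\ell y\ptl_y^{\ell+1}(y^{\ell+1}B)=-\alpha'xB+(-1)^\ell\beta'yB,
\end{align*}
with positive integers $\alpha,\beta,\alpha',\beta'$. These two combinations are independent. So $B\in S$ implies $xB,yB\in S$, and $S=R$.

In the remaining cases the first generator has symbol a nonzero multiple of $xI_k$. By (\ref{zero}), its $0$-th product is a nonzero multiple of $\ptl$, so $\ptl S\subset S$.

\smallskip
{\it Cases} (b)--(d). Differentiating (\ref{br}) at $\lmd=0$ and putting $y=-x$, we get
$$(a_{(1)}b)|_{y=-x}=\big((a_x-a_y)Pb+aP(b_x-b_y)+2aP'b\big)|_{y=-x},$$
where subscripts denote partial derivatives. That is,
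\begin{equation}
\overline{a_{(1)}b}=(\bar a\,\bar b)'.
\end{equation}
In (b), the space $\bar S$ of symbols of $S$ contains $x$ and $x^2$, and it contains $1$ because $x_{(3)}y^2=6$. It is closed under $f\mapsto(x^2f)'$, so $\bar S=\F[x]$. In (c) and (d), $R$ consists of the antisymmetric and of the symmetric polynomials respectively, so all its symbols are odd. Here $\bar S$ contains $x$ and $x^3$ and is closed under $f\mapsto(x^3f)'$, so it contains all odd polynomials. Thus $R=S+\ptl R$ in each case. Since $S$ is graded by weight and $\ptl S\subset S$, induction on the weight gives $S=R$.

\smallskip
{\it Cases} (e), (f). Let $a,b$ be the second and third generators. As in [X2, (3.100), (3.122)], consider $c=a_{(2)}b/2\in S$. The matrix $[a_\lmd b]$ is diagonal, and its $(1,1)$ entry is
$$(x^2+(x+\lmd)^2)((x+\lmd)^2+y^2)\ \text{ in (e)},\qquad(2x+\lmd)(x+\lmd)(x+\lmd-y)\ \text{ in (f)}.$$
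Taking the coefficient of $\lmd^2$ and using $\tau c=c$, we find
$$c=\mathrm{diag}(7x^2+y^2,\,-x^2-7y^2)\ \text{ in (e)},\qquad c=\mathrm{diag}(4x-y,\,4y-x)\ \text{ in (f)}.$$
So $\bar c$ is a nonzero multiple of $x^2(E_{11}-E_{22})$. By (\ref{zero}), $c_{(0)}$ acts on each of $R_{12}$ and $R_{21}$ as a nonzero multiple of $x^2+y^2$. Together with $\ptl=x+y$, this polynomial generates the ring of symmetric polynomials. Over that ring, $R_{12}$ and $R_{21}$ are generated by $a$ and $b$ in (f). In (e) they are generated by $E_{12}$ and $E_{21}$, which lie in $S$ because $c_{(4)}a=48E_{12}$ and $c_{(4)}b=-336E_{21}$. Hence $S$ contains $O=R_{12}+R_{21}$. Apply Lemma \ref{off}, with $D$ the space of diagonal elements of $R$.
\end{proof}

\begin{remark}\rm
(a) Theorem \ref{even} consists of Theorems 3.1--3.3 of [X2], whose generators are nonzero multiples of ours. We read their misprints as the proofs there require. The pair $\{I_1(0,\ell),I_1(0,\ell+1)\}$ belongs to $R_{1\times1,\ell+2}$. The last element of (3.80) is $(E_{1,1})_{[1,1]}(0,1)-(E_{2,2})_{[1,1]}(1,0)$, as in (3.103). The set (3.82) is for $k_1=1$. The algebras of type $\dagger$ are those defined by (2.60), some indices in their displayed spanning sets being misprinted.

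(b) If $k_2=0$, the lowest weight space $R^{(\ell+2)}$ consists of the constant matrices in $R$, and (\ref{main}) gives
$$u_{(\ell+1)}v=(\ell+1)!\,(uv+(-1)^\ell vu).$$
For even $\ell$ this is, up to scaling, the Jordan algebra of all matrices, of symmetric matrices, or of matrices fixed by the symplectic involution. So for $\rho\ge2$ we recover generation by the simple Jordan algebras of types A, B and C [X2, Remark 3.4]. For odd $\ell$ the generating space is the Lie algebra $gl_k(\F)$.
\end{remark}

\section{Simple Conformal Superalgebras}

It remains to treat the last column of (\ref{six}). Here $\rho\ge2$, and $R^{(\ell+3/2)}$ is spanned by the elements $\pi(E_{pq})$ with $|p|\ne|q|$.

\begin{theorem}
Let $k_1,k_2>0$. Then $R$ is simple. If $\rho\ge3$, it is generated by $R^{(\ell+3/2)}$. If $\rho=2$, it is generated by $R^{(\ell+3/2)}$ together with $h_{k_1+1}$.
\end{theorem}

\begin{proof}
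Simplicity is again Theorem \ref{simple}. By Lemma \ref{off}, applied to the even and odd parts of $R$, it suffices to show that $S$ contains the odd part.

Let $|p|=0$ and $|q|=1$, and put $\kappa=(-1)^\ell(\ell+1)$. The products of $E_{q'p'}$ with $E_{qp}$ vanish, because $p'\ne q$ and $q'\ne p$. Hence (\ref{pi}) and (\ref{main}) give (cf.\ [X2, (4.19)])
\begin{equation}
(\pi E_{pq})_{(\ell)}(\pi E_{qp})=\pi\big((E_{pq})_{(\ell)}E_{qp}\big)=\ell!\,(h_p-\kappa h_q).
\end{equation}
Thus $U_{pq}=T_p-\kappa T_q$ preserves $\tilde S$ for all such $p$ and $q$.

Fix $p,q$, and let $M$ be the intersection of $\tilde S$ with $E_{pq}\F[x,y]$ or with $E_{qp}\F[x,y]$. It contains the corresponding matrix unit and is preserved by $U_{pq}$. We claim that one of $T_p,T_q$ preserves $M$, and hence that both do. If $\rho\ge3$, choose $s\not\sim p,q$. By Lemma \ref{raise}, $U_{ps}$ acts on $M$ as $T_p$ when $|s|=1$, and $U_{sq}$ acts on $M$ as $-\kappa T_q$ when $|s|=0$. If $\rho=2$, then $q\sim k_1+1$, so $T_q=T_{k_1+1}$, and $h_{k_1+1}$ is a generator. This proves the claim.

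Lemma \ref{raise} now gives $R_{pq},R_{qp}\subset S$. These spaces span the odd part.
\end{proof}

The case $\rho=2$ means $k=2$ for $R_{[k_1,k_2],\ell+1}$ and $R^*_{[k_1,k_2]}$, and $k=4$ for $R^\dagger_{[k_1,k_2]}$. The extra generator is respectively $yE_{22}$, $(y-x)E_{22}$ and $yE_{33}-xE_{44}$, as in [X2, (4.8), (4.46), (4.64)]. So Theorems 4.1--4.3 of [X2] are proved as well.

\vspace{6mm}
\noindent{\Large\bf References}

\begin{description}
\item[{[BKL]}] C. Boyallian, V. G. Kac and J. I. Liberati, On the classification of subalgebras of $\mathrm{Cend}_N$ and $gc_N$, {\it J. Algebra} {\bf 260} (2003), 32--63; arXiv:math-ph/0203022.

\item[{[DK]}] A. D'Andrea and V. G. Kac, Structure theory of finite conformal algebras, {\it Selecta Math. (N.S.)} {\bf 4} (1998), 377--418.

\item[{[K]}] V. G. Kac, {\it Vertex Algebras for Beginners}, 2nd ed., University Lecture Series {\bf 10}, AMS, Providence, RI, 1998.

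\item[{[KR]}] V. G. Kac and A. Radul, Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, {\it Commun. Math. Phys.} {\bf 157} (1993), 429--457.

\item[{[Ko]}] P. Kolesnikov, Associative conformal algebras with finite faithful representation, {\it Adv. Math.} {\bf 202} (2006), 602--637; arXiv:math/0402330.

\item[{[X1]}] X. Xu, {\it Introduction to Vertex Operator Superalgebras and Their Modules}, Kluwer, Dordrecht, 1998. (Section 7.3 contains the general construction on which [X2] is based.)

\item[{[X2]}] X. Xu, Simple conformal superalgebras of finite growth, {\it Algebra Colloq.} {\bf 7} (2000), 205--240; arXiv:math/9911190.

\item[{[X3]}] X. Xu, Simple conformal algebras generated by Jordan algebras, arXiv:math/0008224.
\end{description}
\end{document}
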